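# The maximal order of a finite group acting on a connected sum of copies of $S^2\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge 2$, we determine the maximal order of a finite group which acts orientation-preservingly on the connected sum of $g$ copies of $S^2\times S^1$ and faithfully on its fundamental group. It is $4g^2$ for even $g$ and $2(g+1)^2$ for odd $g$, with exactly seven exceptions, the largest being $g=25$. We also determine the maximal order of a cyclic such group for every $g$; it is asymptotic to $3g^2/4$. This solves a problem of Zimmermann and disproves the values he conjectured for large $g$.

*Key words and phrases:* 3-manifold, closed handle, finite group action, maximal order, Jordan-type bound

## 1. Introduction

Unless stated otherwise, group actions on manifolds are effective, smooth and orientation-preserving. In genus $g>1$, a finite group acting on a closed surface has order at most $84(g-1)$, and one acting on a 3-dimensional handlebody has order at most $12(g-1)$ (see [MMZ]). In both cases the maximal order for a given genus depends on $g$ in an irregular way. We show that for the *closed handle* $H_g=\sharp_g(S^2\times S^1)$ the corresponding problem has an explicit answer.

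The fundamental group of $H_g$ is the free group $F_g$. Because of circle actions, the orders of finite groups acting on $H_g$ are unbounded, so one considers actions which are *faithful on the fundamental group*: the induced homomorphism $G\to{\rm Out}\,F_g$ is injective. For $g\ge2$, let $m(g)$ be the maximal order of a finite group with such an action, and $c(g)$ the maximal order of a finite cyclic group with such an action.

Zimmermann [Z1] proved that
$$m(g)\le 24g(g-1)\quad(g\ge15),\qquad c(g)\le 4(g-1)^2\quad (g\ge3).$$
He constructed groups of order $2g^2$ and cyclic groups of order about $36g^2/49$, and asked for the optimal coefficient of $g^2$ in both cases. His survey [Z2, section 1.2] gives the lower bounds $2g^2$ for even $g$ and $(g+1)^2$ for odd $g$, and conjectures that they equal $m(g)$ for large $g$. It also records the values of $m(2)$, $m(3)$ and $m(4)$. For large $g$, the true value is twice the conjectured one.

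**Theorem 1.** *For $g\ge 2$,*
$$m(g)=\begin{cases}4g^2& \text{if } g \text{ is even},\\ 2(g+1)^2&\text{if } g\text{ is odd},\end{cases}$$
*with exactly the following exceptions:*

| $g$ | 2 | 3 | 4 | 5 | 7 | 9 | 25 |
|---|---|---|---|---|---|---|---|
| $m(g)$ | 12 | 48 | 192 | 120 | 384 | 240 | 1536 |

**Theorem 2.** *One has $c(2)=6$, $c(5)=12$, $c(8)=40$, $c(12)=84$ and $c(15)=126$. For all other $g\ge2$,*
$$c(g)=\max\{\,6xy\;:\;x,y \text{ positive integers},\ \ x+2y=g,\ \ \gcd(2x,3y)=1\,\}.$$
*In particular $c(g)\le 3g^2/4$ for $g\ge3$, and $c(g)/g^2\to 3/4$ as $g\to\infty$.*

Theorem 1 gives the optimal form of the Jordan-type bound of [Z1]. It also allows us to drop the hypotheses of smoothness and orientation.

**Corollary.** *i) Let $G$ be any finite group acting on $H_g$, $g\ge2$. The kernel of $G\to{\rm Out}\,F_g$ is cyclic of index at most $m(g)$, and this bound is attained for every $g$.*

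*ii) The maximal order of a finite group of homeomorphisms of $H_g$ which is faithful on the fundamental group, and may reverse the orientation, is $2m(g)$ for $g\ge4$ and $m(g)$ for $g=2,3$.*

Our starting point is the equivariant handle decomposition of [Z1], recalled in section 2. We work with the dual graph of the decomposition and view the edges at each vertex as a configuration of points in $S^3$. The main step is to compare the order of a vertex stabilizer with the square of the valence. Section 3 contains the extremal actions, and sections 4 and 5 the upper bounds. We do not treat the higher-dimensional question raised in [Z1]; for isometric actions on handlebodies it is studied in [MeZ].

## 2. Handle decompositions and associated finite graphs

Graphs are finite and connected and may have loops and multiple edges. The *rank* of a graph is the rank of its fundamental group. Automorphisms may invert edges. For a vertex $v$, let $\Omega_v$ be the set of oriented edges starting at $v$, and $d_v=|\Omega_v|$ the valence. If $G$ acts on the graph, $G_v$ and $G_e$ denote the stabilizers of a vertex $v$ and of an *oriented* edge $e$. The two orientations of an edge have the same stabilizer.

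The following is a reformulation of the construction in [Z1, section 2].

**Proposition 1.** *Let a finite group $G$ act on $H_g$, $g\ge2$, faithfully on the fundamental group. Then $G$ acts faithfully on a graph $X$ of rank $g$, with all valences at least three, which has the following property. For each vertex $v$ there are an embedding $G_v\subset{\rm SO}(4)$ and a $G_v$-equivariant injection $\Omega_v\to S^3$.*

*Proof.* By [Z1, section 2], the equivariant sphere theorem gives a $G$-invariant decomposition of $H_g$ into punctured 3-spheres and 1-handles $S^2\times[-1,1]$. The action of the stabilizer of a punctured 3-sphere is effective and extends to $S^3$, permuting the centers of the missing balls. By geometrization [DL, Theorem E], we may assume that it is orthogonal.

The equivariant collapse of $H_g$ onto the dual graph induces an isomorphism of fundamental groups. In this graph, successively delete the vertices of valence one with their edges, and then suppress the vertices of valence two. This preserves the action on the fundamental group, and at each remaining vertex it replaces $\Omega_v$ by an invariant subset. The action on the resulting graph $X$ is faithful because $G$ injects into ${\rm Out}\,F_g$. ∎

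We regard $\Omega_v$ as a subset of $S^3$. Thus $G_e$ is the full stabilizer in $G_v$ of a point of $S^3$, and is a finite subgroup of ${\rm SO}(3)$.

In the opposite direction we use the following known fact.

**Proposition 2** ([Z3, section 2]). *A finite group acting faithfully on a graph of rank at least two without vertices of valence one acts faithfully on its first homology.*

For $G$ and $X$ as in Proposition 1, define the *weight* of a vertex by $w(v)=(d_v-2)/|G_v|$. Computing the Euler characteristic of $X$ gives
$$2(g-1)=\sum_v(d_v-2)=|G|\sum_{v\bmod G}w(v),\tag{1}$$
where the last sum runs over the orbits of vertices. All terms are positive. Since $d_v\le3(d_v-2)$, there are at most $6(g-1)$ oriented edges. So, as in [Z1], every oriented edge satisfies
$$|G|\le 6(g-1)\,|G_e|.\tag{2}$$

**Lemma 1.** *Let $v$ be a vertex of valence $d\ge4$ whose orbit consists of $r$ vertices. Then $d\le2g$. If $r\ge2$, then $rd^2\le2(g+1)^2$.*

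*Proof.* By (1), $2(g-1)\ge r(d-2)$, which gives the first claim. For $r\ge2$,
$$4(g+1)^2\ge\big(r(d-2)+4\big)^2=2rd^2+(r-2)\big(r(d-2)^2-8\big)\ge2rd^2.\qquad∎$$

**Observation.** A nontrivial finite cyclic subgroup $C$ of ${\rm SO}(4)$ with a fixed point in $S^3$ consists of rotations about a great circle, its *axis*, and acts freely off the axis. Hence, if a cyclic group $C\subset G_v$ fixes some but not all points of $\Omega_v$, then $d_v\ge|C|+1$.

## 3. Examples

Let $A\subset{\rm O}(4)$ be a finite group, and let $\Omega\subset S^3$ be an invariant set of $d\ge3$ points on which $A$ acts faithfully. Let $N$ be the complement in $S^3$ of the open balls of a small radius $\varepsilon$ around the points of $\Omega$. Write the points of the boundary sphere around $p\in\Omega$ as
$$[p,u]=(\cos\varepsilon)\,p+(\sin\varepsilon)\,u,\qquad u\perp p,\quad |u|=1.$$
We use two gluing maps:
$$\alpha[p,u]=[p,-u],\qquad \beta[p,u]=[-p,u].$$
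Both commute with all orthogonal maps. Both reverse the boundary orientation, since $\alpha$ is the antipodal map of a 2-sphere and $\beta=-\alpha$.

*Construction I.* If $\Omega=-\Omega$, identify the boundary spheres of $N$ in pairs by $\beta$. This gives an action of $A$ on $H_g$, with $g=d/2$.

*Construction II.* Let $Q$ be a finite elementary abelian 2-group on which $A$ acts by automorphisms. Let $\tau:\Omega\to Q\setminus\{0\}$ be an equivariant map whose image generates $Q$. In $Q\times N$, identify $(s,[p,u])$ with $(s+\tau(p),[p,-u])$. The formula $(t,\gamma)(s,z)=(t+\gamma s,\gamma z)$ defines an action of $Q\rtimes A$ on the resulting manifold $H_g$, where
$$g=\tfrac12|Q|(d-2)+1.$$
For $Q=\mathbb Z_2$ we call this the *double*. It is an action of $\mathbb Z_2\times A$ on $H_{d-1}$.

In both constructions the manifold is orientable and assembled from punctured 3-spheres along a graph, so it is a closed handle. The action is smooth with respect to radial collars. The elements of $Q$ preserve the orientation, and an element of $A$ does so exactly when it lies in ${\rm SO}(4)$. The group acts faithfully on the graph, hence on the fundamental group by Proposition 2.

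We now list the actions needed for Theorem 1. In (a), (b) and (c) the group $A$ contains reflections. The orders printed in bold are those of the orientation-preserving subgroups of index two. We write $\mu_a$ for the group of $a$-th roots of unity and regard $S^3$ as the unit sphere of $\mathbb C^2$.

(a) *Two polygons.* For $a\ge3$, let $\Omega=(\mu_a\times\{0\})\cup(\{0\}\times\mu_a)$. Let $A$ be the group of order $8a^2$ generated by the dihedral symmetries of the two polygons and the exchange of the two coordinates. For even $a$, Construction I gives genus $g=a$ and order $\mathbf{4g^2}$. For any $a\ge3$, the double gives genus $g=2a-1$ and order $\mathbf{2(g+1)^2}$. (The group of order $2g^2$ in [Z1] is a subgroup of index two of the group of order $4g^2$.)

(b) *The cross-polytope.* Let $\Omega=\{\pm e_1,\dots,\pm e_4\}\subset\mathbb R^4$, and let $A$ be the group of the 384 signed permutation matrices. Construction I gives genus 4 and order **192**. The double gives genus 7 and order **384**.

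Next let $Q\cong(\mathbb Z_2)^3$ be generated by $t_1,\dots,t_4$ with $t_1+t_2+t_3+t_4=0$. Let $A$ permute the $t_i$ as it permutes the coordinate axes, and put $\tau(\pm e_i)=t_i$. Construction II gives genus 25 and order **1536**.

(c) *The simplex.* Let $\Omega$ consist of the five vertices of a regular simplex and their negatives, with $A\cong S_5\times\{\pm1\}$. Construction I gives genus 5 and order **120**. The double gives genus 9 and order **240**.

(d) *Genus 2 and 3.* The maps $(z_1,z_2)\mapsto(e^{2\pi i/3}z_1,z_2)$ and $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ generate a group $S_3\subset{\rm SO}(4)$. With $\Omega=\mu_3\times\{0\}$, the double is an action of $\mathbb Z_2\times S_3$ on $H_2$. This group has order 12 and contains $\mathbb Z_6$.

The matrices ${\rm diag}(P,\det P)$, with $P$ a signed $3\times3$ permutation matrix, form a subgroup of order 48 of ${\rm SO}(4)$. With $\Omega=\{\pm e_1,\pm e_2,\pm e_3\}$, Construction I gives an action of this group on $H_3$.

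For Theorem 2 we need the following cyclic actions. Call a triple $(q,x,y)$ of positive integers *admissible for $g$* if
$$q\ge3,\qquad \gcd(2x,qy)=1,\qquad g=x+(q-1)y.$$
In particular, $q$ and $y$ are odd.

(e) *Each admissible triple gives a cyclic action of order $2qxy$ on $H_g$.* Put $a=2x$ and $b=qy$. The cyclic group $\mu_a\times\mu_b$ acts coordinatewise on $S^3$, and faithfully on $\Omega=(\mu_a\times\{0\})\cup(\{0\}\times\mu_b)$. Identify the boundary spheres of $N$ around the points of $\mu_a\times\{0\}$ in pairs by $\beta$. For each of the $y$ cosets $K$ of $\mu_q$ in $\mu_b$, take a further copy of $S^3$, punctured at the points of $\{0\}\times K$, and attach it to the corresponding $q$ boundary spheres of $N$ by $\alpha$.

The group acts on the result, permuting the additional copies as it permutes the cosets. The graph has rank $x+(q-1)y$, and the action is faithful on the fundamental group by Proposition 2. The cyclic examples of [Z1] correspond to $q=3$ and $2x=3y+1$.

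The triples $(5,4,1)$, $(7,6,1)$ and $(7,9,1)$ give the orders 40, 84 and 126 in genus 8, 12 and 15.

(f) Apply Construction I to $\Omega=(\mu_4\times\{0\})\cup(\{0\}\times\mu_6)$ and the group generated by $(z_1,z_2)\mapsto(iz_1,e^{\pi i/3}z_2)$. This gives a cyclic action of order 12 on $H_5$.

## 4. Proof of Theorem 1

Let $M(g)$ be the value asserted in Theorem 1. By section 3, $m(g)\ge M(g)$. Finite subgroups of ${\rm Out}\,F_2$ and ${\rm Out}\,F_3$ have orders at most 12 and 48, respectively [WZ]. This settles $g=2$ and $g=3$.

Suppose now that $g\ge4$, and that a group $G$ with $|G|>M(g)$ acts on a graph $X$ as in Proposition 1. We shall derive a contradiction.

The functions $4g^2/(g-1)$ and $2(g+1)^2/(g-1)$ are increasing for $g\ge3$, and we have the following values:

| $g$ | 4 | 5 | 6 | 7 | 9 | 10 | 11 | 13 | 19 | 25 |
|---|---|---|---|---|---|---|---|---|---|---|
| $M(g)/(g-1)$ | 64 | 30 | 144/5 | 64 | 30 | 400/9 | 144/5 | 98/3 | 400/9 | 64 |

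Thus $M(g)/(g-1)\ge144/5$ for all $g\ge4$. The ratio exceeds 32 for $g\ge12$, and it exceeds 64 for even $g\ge16$ and for odd $g\ge29$. From (1) and (2) we obtain
$$\sum_{v\bmod G}w(v)<\frac5{72},\qquad\text{and}\qquad |G_e|\ge5\ \text{ for all } e.\tag{3}$$

Moreover, every vertex $v$ with $d_v\ge4$ satisfies
$$|G_v|>d_v^2/2;\qquad\text{if }|G_v|\le d_v^2,\text{ then }G_v=G\text{ and }g\text{ is odd}.\tag{4}$$
Indeed, suppose that $|G_v|\le d_v^2$. Since $|G|>M(g)\ge2(g+1)^2$, Lemma 1 shows that $G$ fixes $v$. Then $|G|\le d_v^2\le4g^2$, so $g$ is odd. Finally, $|G_v|\le d_v^2/2$ would give $|G|\le2g^2<M(g)$.

### Step 1: all edge stabilizers are cyclic or dihedral

Let $T$, $O$ and $I$ be the tetrahedral, octahedral and icosahedral groups, of orders 12, 24 and 60. Suppose that $S=G_e$ is one of these, where $e\in\Omega_v$ corresponds to the point $p\in S^3$. Let $k$ be the size of the orbit $G_v\,p$, so that $|G_v|=k|S|$. We call $(S,k)$ the *type* of $e$.

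*The possible types.* The group $S$ fixes only $p$ and $-p$. Its other orbits in $S^3$ have at least 4, 6 or 12 points, for $S=T$, $O$ or $I$ respectively. Since $d_v\ge3$, the set $\Omega_v$ contains such an orbit. If $k\le2$, this orbit is disjoint from $G_v\,p$, and $w(v)$ is at least
$$\frac{k+2}{12k},\qquad\frac{k+4}{24k}\qquad\text{or}\qquad\frac{k+10}{60k},$$
respectively. These numbers are at least $1/10$, contradicting (3). So $k>2$, and therefore $k\ge5$.

Regard $S^3$ as the group of unit quaternions, with $p=1$. The double cover $S^3\times S^3$ of ${\rm SO}(4)$ acts by $z\mapsto q_1zq_2^{-1}$. Let $\tilde G_v$ be the preimage of $G_v$, let $L$ and $R$ be its projections to the two factors, and put $L_0=\{q_1:(q_1,1)\in\tilde G_v\}$. Then $L_0$ is normal in $L$, and $|\tilde G_v|=|L_0|\,|R|$. The stabilizer of $p$ in $\tilde G_v$ is the diagonal copy of the binary polyhedral group $S^*$. Hence
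$$k=|L_0|\cdot[R:S^*].$$
The groups $L$ and $R$ contain $S^*$, so each is a binary polyhedral group $T^*$, $O^*$ or $I^*$. The normal subgroups of $T^*$ have orders $1,2,8,24$; those of $O^*$ have orders $1,2,8,24,48$; and those of $I^*$ have orders $1,2,120$.

If $S=I$, then $L=R=I^*$ and $k=120$. If $S=O$, then $L=R=O^*$ and $k\in\{8,24,48\}$. For the types $(I,120)$ and $(O,48)$ we have $|G_v|=k^2/2$, contradicting (4). In particular, no edge has stabilizer $I$.

If $S=T$, then $(k-2)/(12k)\le w(v)<5/72$ gives $k<12$. Since $[R:S^*]\in\{1,2,5\}$ and $k\ge5$, we get $k\in\{5,8,10\}$.

Five types remain:

| type | $(T,5)$ | $(T,8)$ | $(T,10)$ | $(O,8)$ | $(O,24)$ |
|---|---|---|---|---|---|
| $(k-2)/\lvert G_v\rvert$ | 1/20 | 1/16 | 1/15 | 1/32 | 11/288 |

*The group $G_v$ is transitive on $\Omega_v$.* The stabilizer in $G_v$ of any point of $S^3$ embeds into $R/\{\pm1\}$, which is $T$, $O$ or $I$. Since no edge has stabilizer $I$, the points of $\Omega_v$ have stabilizers of order at most 24. A second orbit in $\Omega_v$ would therefore give $w(v)\ge\frac1{32}+\frac1{24}>\frac5{72}$.

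This argument applies at both ends of every edge with stabilizer $T$ or $O$. Since $X$ is connected, $G$ is transitive on unoriented edges. So there are at most two orbits of vertices, and their weights are given by the table, with the same group $S$.

*The possible genera.* Let $r$ be the size of the orbit of $v$. If there are two orbits of vertices, then both have type $(O,8)$ by (3), because $\frac1{20}+\frac1{20}>\frac5{72}$ and $\frac1{32}+\frac{11}{288}=\frac5{72}$. If there is one orbit, of type $(O,24)$, then $|G_v|=d_v^2$. In that case (4) says that $r=1$ and $g$ is odd, whereas (1) gives $g=12$. By (1), the remaining cases are:

| case | $g-1$ | $\lvert G\rvert/(g-1)$ |
|---|---|---|
| two orbits, $(O,8)$ | $6r$ | 32 |
| one orbit, $(T,10)$ | $4r$ | 30 |
| one orbit, $(T,8)$ | $3r$ | 32 |
| one orbit, $(T,5)$ | $3r/2$ | 40 |
| one orbit, $(O,8)$ | $3r$ | 64 |

In the second row $g\equiv1\pmod4$, and in the other rows $g\equiv1\pmod 3$. Comparing with the values of $M(g)/(g-1)$ above, the inequality $|G|>M(g)$ leaves two possibilities. In both, $G$ is transitive on vertices and on oriented edges.

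*Type $(T,5)$, with $g=13$, $r=8$ and $|G|=480$.* The partition of $\Omega_v$ according to terminal vertices is $G_v$-invariant, so its classes have equal size. If there were only one class, $X$ would have at most two vertices. Hence $X$ is a simple 5-regular graph on eight vertices. Its complement is 2-regular and vertex-transitive, so it is an 8-cycle or a pair of 4-cycles. In either case the automorphism group is a 2-group, contradicting $|G|=480$.

*Type $(O,8)$, with $g\in\{10,13,19\}$ and $r\in\{3,4,6\}$.* The orbits of $S$ on $\Omega_v$ have sizes $1,1,6$. In the partition of $\Omega_v$ according to terminal vertices, the class of $e$ is $S$-invariant and its size divides 8. This size is therefore 1, 2 or 8. Size 8 would give $r\le2$, so there are no loops and $v$ has eight or four neighbours.

It follows that $r=6$ and that $v$ has four neighbours. The group $S$ fixes one neighbour $u$ and permutes the other three transitively. But the underlying simple graph is 4-regular on six vertices, hence is the graph of the octahedron. So $S$ also fixes the vertex opposite to $u$, which is another neighbour of $v$. This contradiction completes Step 1.

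### Step 2: cyclic and dihedral edge stabilizers

By Step 1 and (3), each $G_e$ is cyclic or dihedral of order at least five. Its elements of order at least three generate a cyclic subgroup $C_e$, of order at least three and index at most two.

Suppose that $C_e$ fixes $\Omega_v$ pointwise, for every $v$ and every $e\in\Omega_v$. Then $C_e\subset C_{e'}$, and so $C_e=C_{e'}$, for all $e,e'\in\Omega_v$. By connectedness all the groups $C_e$ coincide. They then act trivially on $X$, contrary to faithfulness.

So we can choose $v$ and $e\in\Omega_v$ such that $C=C_e$ does not fix $\Omega_v$ pointwise. Let $b=|C|$, let $F$ be the axis of $C$, and let $p\in F$ be the point corresponding to $e$. Let $P=G_v\,p$ and $k=|P|$. Then
$$|G_v|\le2bk,\qquad d_v\ge b+1\ge4.$$

If $P\subset F$, then $\Omega_v$ contains, besides $P$, a free orbit of $C$. This gives $|G_v|\le2bk\le(b+k)^2/2\le d_v^2/2$, contradicting (4). Hence $P\not\subset F$, and $k\ge b+1$.

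*We have $b\ge6$.* Indeed, $w(v)\ge(k-2)/(2bk)$. This is at least $1/12$ if $b=3$, at least $3/40$ if $b=4$, and at least $1/14$ if $b=5$ and $k\ge7$. Each of these contradicts (3). If $b=5$ and $k=6$, then $G_v$ is doubly transitive on $P$. This would give six mutually equidistant points in $\mathbb R^4$, which is impossible.

*The group $G_v$ preserves the pair $\{F,F^\perp\}$,* where $F^\perp$ is the great circle orthogonal to $F$. Consider the double cover ${\rm SO}(4)\to{\rm SO}(3)\times{\rm SO}(3)$. A group with a fixed point in $S^3$ injects into each factor. So both projections of $G_v$ contain an element of order $b\ge6$, and are cyclic or dihedral. In each projection, all elements of order at least three therefore lie in one subgroup ${\rm SO}(2)$.

Consequently $C$ and all its conjugates $\gamma C\gamma^{-1}$, $\gamma\in G_v$, lie in the preimage of ${\rm SO}(2)\times{\rm SO}(2)$. This preimage is a torus, so these groups commute, and $C$ leaves each axis $\gamma F$ invariant. The only great circles invariant under a rotation of order at least three about $F$ are $F$ and $F^\perp$. This proves the claim.

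Since $P\not\subset F$, some $\gamma\in G_v$ exchanges $F$ and $F^\perp$. Put $C'=\gamma C\gamma^{-1}$. Half of the points of $P$ lie on $F^\perp$, where $C$ acts freely. So $k=2jb$ for an integer $j\ge1$, and
$$|G_v|\le 2bk=k^2/j\le d_v^2/j.$$
By (4) we have $j=1$ and $G=G_v$, and *$g$ is odd*. Now $2(g+1)^2<|G|\le4b^2$ gives $2(g+1)<3b$. By (1),
$$\sum_u(d_u-2)<3b-4.\tag{5}$$

Every point of $S^3$ lies in a free orbit of $C$ or of $C'$. A second $G$-orbit in $\Omega_v$ would therefore give $d_v\ge3b$, contradicting (5). Hence $\Omega_v=P$ and $d_v=2b$. Again by (5), every vertex $u\ne v$ has valence less than $b$. By the Observation, if $C$ fixes one element of $\Omega_u$, then it fixes all of them. The same holds for $C'$.

Each element of $\Omega_v$ is fixed by exactly one of $C$ and $C'$. It follows that each component of $X\setminus\{v\}$ is fixed pointwise by exactly one of these two groups. So $X$ is the union of the fixed subgraphs of $C$ and $C'$, and these meet only in $v$. The element $\gamma$ maps the first subgraph isomorphically onto the second, so *$g$ is even*. This contradiction completes the proof of Theorem 1. ∎

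*Proof of the Corollary.* i) By [Z1, section 1 and Proposition 2], the kernel $G_0$ is cyclic, and $G/G_0$ acts on $H_g/G_0\cong H_g$ faithfully on the fundamental group. Now apply Theorem 1.

ii) By Pardon [P], every continuous action of a finite group on a smooth 3-manifold is a uniform limit of smooth actions. A sufficiently close smooth action induces the same homomorphism to ${\rm Out}\,F_g$, so we may assume that the action is smooth. The orientation-preserving subgroup has index at most two, so the order is at most $2m(g)$. For $g\ge4$, this is attained by the full groups in examples (a), (b) and (c). For $g=2,3$, the number $m(g)$ is already the maximal order of a finite subgroup of ${\rm Out}\,F_g$. ∎

## 5. Proof of Theorem 2

We first show that all large orders of cyclic actions occur in example (e).

**Lemma 2.** *Let a cyclic group $G$ of order $n$ act on $H_g$, $g\ge3$, faithfully on the fundamental group. If $n>(g+1)^2/2$, then $n=2qxy$ for a triple $(q,x,y)$ which is admissible for $g$.*

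*Proof.* Let $X$ be as in Proposition 1. Suppose first that some oriented edge has trivial stabilizer, and let $v$ be one of its ends. Then $d_v\ge|G_v|$, so $w(v)\ge1/2$ unless $d_v=|G_v|=3$. By (1), $w(v)\ge1/2$ would give $n\le4(g-1)\le(g+1)^2/2$. So $d_v=|G_v|=3$ at both ends. The unique subgroup of order three then fixes both ends and is transitive on the edges at each. Hence $X$ consists of two vertices joined by three edges, and $g=2$, a contradiction.

So all edge stabilizers are nontrivial. As in [Z1, section 4], we use that a cyclic group $G_v\subset{\rm SO}(4)$ acts freely outside two orthogonal great circles. The stabilizer is constant along each circle. The two stabilizers intersect trivially, so their orders are coprime. The set $\Omega_v$ lies in the union of the two circles, and we call $v$ *mixed* if it meets both. There is a mixed vertex, since otherwise all edge stabilizers would coincide and act trivially on $X$.

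Let $v$ be mixed, with edge stabilizers of coprime orders $a,b\ge2$, and write $|G_v|=kab$. Then $d_v\ge k(a+b)\ge5$, and so
$$|G_v|\le d_v^2/(4k).$$
If $G_v\ne G$, Lemma 1 gives $n\le(g+1)^2/2$. If $G_v=G$ and $k\ge2$, it gives $n\le g^2/2$. Hence $G_v=G$, $n=ab$ and $d_v\ge2\sqrt n$. Two mixed vertices would give $2(g-1)\ge4\sqrt n-4$, that is, $n\le(g+1)^2/4$. So $v$ is the only mixed vertex.

It follows that $X$ is the union of two connected invariant subgraphs $X_a$ and $X_b$ which meet only in $v$, with edge stabilizers $\mathbb Z_a$ and $\mathbb Z_b$ respectively. Neither has a vertex of valence one, so both have positive rank.

The group $\mathbb Z_b$ fixes $v$ and acts freely on the oriented edges of $X_a$. Subdivide each edge of $X_a$ once, and let $\rho$ be the rank of the quotient graph. Let $q_1,\dots,q_s$ be the orders of the stabilizers in $\mathbb Z_b$ for the vertex orbits other than $\{v\}$. The subdivided graph has $b(s+\rho)$ edges and $1+\sum b/q_i$ vertices. Its rank is therefore $\lambda b$, where
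$$\lambda=\rho+\sum_{i=1}^s\Big(1-\frac1{q_i}\Big)>0.$$
So either $\lambda\ge1$, or $\lambda=1-1/q$ for a divisor $q>1$ of $b$. In the same way $X_b$ has rank $\lambda'a$, where either $\lambda'\ge1$, or $\lambda'=1-1/q'$ for a divisor $q'>1$ of $a$. In all cases $\lambda,\lambda'\ge1/2$.

Now $g=\lambda b+\lambda'a$ gives $g^2\ge4\lambda\lambda'n$. Since $n>g^2/2$, we have $\lambda\lambda'<1/2$. Thus $\lambda=1-1/q$ and $\lambda'=1-1/q'$, with $q$ and $q'$ coprime. If both were at least three, we would have $\lambda\lambda'\ge\frac23\cdot\frac34=\frac12$. By symmetry we may therefore assume that $q'=2$ and $q\ge3$. Writing $a=2x$ and $b=qy$, we obtain $g=x+(q-1)y$ and $n=2qxy$. ∎

All orders asserted in Theorem 2 are realized in section 3. Since ${\rm Out}\,F_2\cong{\rm GL}(2,\mathbb Z)$, we have $c(2)=6$. Let $g\ge3$, and let $c_3(g)$ be the maximum in Theorem 2, taken over the admissible triples with $q=3$. For such a triple, put $t=x-2y=g-4y$. Then
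$$6xy=\tfrac34\,(g^2-t^2).\tag{6}$$

*The genera $g\ge10$, $g\ne12,15$.* An admissible triple with $q\ge5$ satisfies
$$2qxy\le\frac{q}{2(q-1)}\,g^2\le\frac58\,g^2.$$
Also $(g+1)^2/2\le5g^2/8$ for $g\ge 9$. By Lemma 2 and (6), the equality $c(g)=c_3(g)$ follows once we find an admissible triple with $q=3$ and $6t^2\le g^2$.

For $g=10,11,13,14,16,19,20$, take $y=3$. For $g=17,18,21$, take $y=5$. For $g=22$, take $y=7$.

Now let $g\ge23$. An integer $t$ with $|t|<g$ and $t\equiv g+4\pmod 8$ determines positive integers $x=(g+t)/2$ and $y=(g-t)/4$, with $y$ odd. The triple $(3,x,y)$ is admissible if $3\nmid g+t$ and $\gcd(t,y)=1$. These conditions hold if $|t|$ is a power of two and $3\nmid g+t$. They also hold if $|t|\in\{3,6,9\}$ and $3\nmid g$. We choose $t$ as follows.

| $g+4 \bmod 8$ | $0$ | $4$ | $\pm2$ | $\pm1$ | $\pm3$ |
|---|---|---|---|---|---|
| $3\nmid g$ | $8$ or $-8$ | $4$ or $-4$ | $\mp6$ | $\pm9$ | $\pm3$ |
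| $3\mid g$ | $8$ | $4$ | $\pm2$ | $\pm1$ | see below |

Where two values are offered, we take one with $3\nmid g+t$. In all these cases $6t^2\le486<g^2$.

In the remaining case, $g\ge27$ is an odd multiple of three. Let $y$ be one of the odd numbers $g/3-2$ and $g/3-4$ which is not divisible by three. Then $y$ is coprime to $g$, so $x=g-2y$ is coprime to $3y$, and the triple is admissible. Here $t=8-g/3$ or $t=16-g/3$, so $|t|\le g/3$ and again $6t^2\le g^2$.

*The genera $3\le g\le9$ and $g=12,15$.* An admissible triple with $y=1$ satisfies $2qx\le(q+x)^2/2=(g+1)^2/2$. For these genera there is no admissible triple with $q\ge5$ and $y\ge3$: the only candidate is $(5,3,3)$ for $g=15$, which fails the coprimality condition. By Lemma 2, $c(g)$ is at most the larger of $c_3(g)$ and $\lfloor(g+1)^2/2\rfloor$. The values are as follows; for $g=5$ there is no admissible triple with $q=3$.

| $g$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 12 | 15 |
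|---|---|---|---|---|---|---|---|---|---|
| $c_3(g)$ | 6 | 12 | – | 24 | 30 | 36 | 42 | 60 | 78 |
| asserted value of $c(g)$ | 6 | 12 | 12 | 24 | 30 | 40 | 42 | 84 | 126 |
| $\lfloor(g+1)^2/2\rfloor$ | 8 | 12 | 18 | 24 | 32 | 40 | 50 | 84 | 128 |

It remains to exclude the orders $n$ which exceed the asserted value and are at most $\lfloor(g+1)^2/2\rfloor$. By Propositions 1 and 2, an action of order $n$ would give an element of order $n$ in ${\rm GL}(g,\mathbb Z)$. This requires $\psi(n)\le g$, where $\psi(n)$ is the sum of the values of Euler's function at the maximal prime powers dividing $n$, the prime power $2$ being omitted (see [LN]). This condition fails in every case:

| $g$ | $n$ | $\psi(n)$ |
|---|---|---|
| 3 | 7, 8 | 6, 4 |
| 5 | 13, …, 18 | 12, 6, 6, 8, 16, 6 |
| 7 | 31, 32 | 30, 16 |
| 9 | 43, …, 50 | 42, 12, 10, 22, 46, 10, 42, 20 |
| 15 | 127, 128 | 126, 64 |

This determines $c(g)$ for all $g\ge2$.

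The inequality $c(g)\le3g^2/4$ for $g\ge3$ follows from (6) and the exceptional values. For the limit, recall that for $g\ge23$ we found an admissible triple with $|t|\le9$, except possibly when $g$ is an odd multiple of three. For such $g$, the prime number theorem provides primes $y=y(g)$ with $y/g\to1/4$. For large odd $g$, such a prime exceeds three and does not divide $g$. Hence $(3,g-2y,y)$ is admissible and $t/g\to0$. By (6), $c(g)/g^2\to3/4$. This completes the proof of Theorem 2. ∎
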